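\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Rapid Mixing for Spin Systems\\
on Graphs with Girth At Least Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Liu showed that the Glauber dynamics for proper $q$-colorings mixes
rapidly on graphs of girth at least $5$ and large maximum degree $\Delta$
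whenever $q\ge(1+\delta)\Delta$. We give a short proof of their theorem,
including its extensions to the antiferromagnetic Potts model and to multi-spin
systems with local spectral contraction. We keep their reduction to stars, and
replace their analysis of a star by one explicit test function built from
product measures. The estimates then follow from completing squares and the
Cauchy--Schwarz inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

How many colors does it take before a random proper coloring of a graph of
maximum degree $\Delta$ can be sampled efficiently? The standard candidate
algorithm is the \emph{heat-bath Glauber dynamics}. In each step it picks a
uniformly random vertex and gives it a uniformly random color among those not
used by its neighbors. With $q\ge\Delta+2$ colors this chain is irreducible
\cite{Jer95}, and it is conjectured to mix in polynomial time throughout that
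range. Here the \emph{mixing time} is the number of steps needed, from the worst
initial state, to come within total variation distance $1/4$ of stationarity.

Chen and Liu \cite{CL26} reached the conjectured threshold asymptotically for
graphs of girth at least $5$. The purpose of this paper is to give a simpler
proof of their results, which we now state.

\begin{theorem}[Proper colorings \cite{CL26}]\label{thm:main}
Let $\delta\in(0,1)$, and let $\Delta$ be sufficiently large in terms of
$\delta$. Suppose that $G$ has $n$ vertices, maximum degree $\Delta$ and girth
at least $5$. If $q\ge(1+\delta)\Delta$, then the Glauber dynamics on the proper
$q$-colorings of $G$ has mixing time $O(\delta^{-1}n^2\log q)$.
\end{theorem}

In the antiferromagnetic Potts model with parameter $\beta\in[0,1]$, a
configuration in $[q]^V$ has weight $\beta^m$, where $m$ is its number of
monochromatic edges and $0^0=1$. Proper colorings are the case $\beta=0$.

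\begin{theorem}[Antiferromagnetic Potts model \cite{CL26}]\label{thm:potts}
Let $\delta$, $\Delta$ and $G$ be as in Theorem~\ref{thm:main}. If
$\beta\in[0,1]$, $q\ge2$ and $q\ge(1+\delta)(1-\beta)\Delta$, then the Glauber
dynamics for the Potts model on $G$ has spectral gap at least $\delta/(8n)$ and
mixing time $O_{\Delta,\delta,q,\beta}(n^2)$.
\end{theorem}

\subsection{General multi-spin systems}

Both theorems come from a statement about arbitrary pairwise interactions. A
graph $G=(V,E)$, a symmetric matrix $A\in[0,1]^{q\times q}$ and a vector
$\lambda\in\R_{\ge0}^q$ define the Gibbs distribution
\[
  \mu(\sigma)\propto\prod_{uv\in E}A(\sigma_u,\sigma_v)\prod_{v\in V}\lambda(\sigma_v),
  \qquad\sigma\in[q]^V.
\]
Put $B(a,b):=1-A(a,b)$. Given a vertex $v$ and a feasible pinning $\tau$ of all
vertices outside the closed neighborhood $N[v]$, let $\pi$ be the marginal at
$v$ under $\tau$. For $i\in N(v)$, let $p_i$ be the marginal at $i$ under $\tau$
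of the same spin system on $G-v$. We regard $\pi$ and $p_i$ as vectors in $\R^q$.

\begin{condition}[Local $(\alpha,\eps)$-spectral contraction \cite{CL26}]\label{cond}
For all such $v$ and $\tau$,
\begin{gather}
  \norm{B\pi}_\infty\le\frac\alpha\Delta,\qquad
  \norm{Bp_i}_\infty\le\frac\alpha\Delta\quad\text{for all }i\in N(v),
  \label{eq:marginal}\\
  \Bigl\lVert\diag\Bigl(\sum_{i\in N(v)}p_i\Bigr)^{1/2}B\,\diag(\pi)^{1/2}
  \Bigr\rVert_2^2\le\frac{1-\eps}\Delta,
  \label{eq:contraction}
\end{gather}
where $\norm{\cdot}_2$ is the Euclidean operator norm.
\end{condition}

\begin{theorem}[\cite{CL26}]\label{thm:general}
Let $\alpha\ge1$ and $\eps\in(0,1]$, and let $\Delta$ be sufficiently large in
terms of $\alpha$ and $\eps$. Suppose that $G$ has $n$ vertices, maximum degree
$\Delta$ and girth at least $5$. If $\mu$ satisfies Condition~\ref{cond} and its
Glauber dynamics is irreducible, then the spectral gap is at least $\eps/(4n)$.
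\end{theorem}

\subsection{Technical overview}

\paragraph{From the graph to a star.}
Following \cite{CL26}, we expand the square of the Laplacian and group the terms
by stars (Section~\ref{sec:global}). It remains to bound from below the
correlation between an update at the center of a star and the updates at its
leaves.

\paragraph{From a star to a test function.}
Let $h$ be a mean-zero function of the spin at the center. Call a function $w$
on the star a \emph{lift} of $h$ if
\[
  \E[w\mid\text{center}]=h\qquad\text{and}\qquad\E[w\mid\text{leaves}]=0.
\]
Our main observation is that \emph{any} lift close enough to $h$ proves the
required bound (Section~\ref{sec:star}). So we are free to choose a lift that is
easy to compute with.

\paragraph{A lift made of product measures.}
Write $\nu$ for the law of the star, $c$ for the spin at the center and $x$ for
the spins at the leaves. The analysis in \cite{CL26} revolves around
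$\E[h\mid\text{leaves}]$, or equivalently around
\[
  h(c)-\E[h\mid x]=\sum_a\nu(a\mid x)\,\bigl(h(c)-h(a)\bigr).
\]
The normalizing constant in $\nu(a\mid x)$ couples all the leaves, and
controlling it takes a large part of that paper. We use instead
\[
  w(c,x)=\sum_a\pi(a)\,\bigl(h(c)-h(a)\bigr)\prod_ir_i^{ac}(x_i),
\]
with explicit one-leaf densities $r_i^{ac}$ (Section~\ref{sec:lift}). This is an
exact lift, by a symmetry between $a$ and $c$. Since each summand is a product
over the leaves, its Fourier components can be read off.

This removes from the proof in \cite{CL26} the weighted dynamics on a star, the
two Schur complement eliminations, both block-norm estimates, the covariance
matrices of likelihood ratios, and the concentration argument. The only
nonelementary fact we quote is the textbook bound \eqref{eq:mixing} on the mixing
time in terms of the spectral gap.

\subsection{Prior work}

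\paragraph{Colorings of general graphs.}
Coupling arguments give rapid mixing for $q>2\Delta$ \cite{Jer95} and
$q>11\Delta/6$ \cite{Vig00}. For large $\Delta$, Li and Oveis Gharan \cite{LO26}
recently reached $q\ge1.7408\Delta$, and Yang \cite{Yan26} reached
$q\ge(1+1/\e+\delta)\Delta$. Neither result implies Theorem~\ref{thm:main}.

\paragraph{Colorings of locally sparse graphs.}
Hayes and Vigoda \cite{HV03} treated $q\ge(1+\delta)\Delta$ for large girth and
$\Delta=\Omega_\delta(\log n)$. Jain, Mizgerd and Vigoda \cite{JMV26} obtained
optimal mixing of the Metropolis chain for girth at least $7$ and all large
$\Delta$. For girth $5$ we know of no earlier proof other than that of
\cite{CL26}.

\paragraph{Bochner-type inequalities.}
Bounding a spectral gap through the square of the generator is the method of
Bakry and \'Emery \cite{BE85}. Discrete versions appear in
\cite{BCDP06,GJM26}, and it also underlies \cite{CL26,LO26,Yan26}. From
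\cite{CL26} we take Condition~\ref{cond}, the grouping by stars, the use of the
Hoeffding decomposition in the leaves, and the verification of the condition for
the Potts model. Sections~\ref{sec:global} and~\ref{sec:potts} are condensed
versions of their arguments. Li and Oveis Gharan \cite{LO26} also subtract an
auxiliary function before estimating the center--leaf correlation. Theirs is a
function of the leaves, defined by an optimization problem. Our contribution is
the criterion in Theorem~\ref{thm:star} and the construction in
Lemma~\ref{lem:lift}.

\subsection{Discussion}

Chen and Liu point to $4$-cycles as an obstruction to their reduction. The proof
below tolerates some of them. It uses only that
\begin{equation}\label{eq:graph}
  \text{$G$ is triangle-free, and any two vertices have at most two common neighbors.}
\end{equation}
Thus Theorems~\ref{thm:main}, \ref{thm:potts} and~\ref{thm:general} hold under
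\eqref{eq:graph} in place of the girth assumption, for instance on subgraphs of
$\mathbb Z^d$. The proof does not cover all triangle-free graphs, and the lower
bound on $\Delta$ that it needs is exponential in $1/\delta$.

\section{Preliminaries}

Functions are defined on the support of the distribution under discussion, and
$\inner{\cdot}{\cdot}$ and $\norm{\cdot}$ refer to its $L^2$ space. We assume
that the support of $\mu$ has at least two points, as otherwise there is nothing
to prove.

\subsection{Glauber dynamics and its Laplacian}

For $X\sim\mu$ and $v\in V$, define
\[
  P_vf:=\E[f\mid X_{V\setminus\{v\}}],\qquad \cL_v:=I-P_v,\qquad
  \cL:=\sum_{v\in V}\cL_v,\qquad S_v:=\sum_{u\in N(v)}\cL_u.
\]
The operators $P_v$ and $\cL_v$ are orthogonal projections, so
$\inner{f}{\cL f}=\sum_v\norm{\cL_vf}^2$. Two distinct nonadjacent vertices
$u,u'$ have independent spins given all the other spins. Hence $\cL_u$ and
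$\cL_{u'}$ commute, their product is an orthogonal projection, and
\begin{equation}\label{eq:commute}
  \inner{\cL_uf}{\cL_{u'}f}\ge0.
\end{equation}

\subsection{Spectral gap and mixing time}

The Glauber dynamics has the positive semidefinite transition operator
$I-\cL/n$. Suppose that it is irreducible, so that $0$ is a simple eigenvalue of
$\cL$. If the \emph{Bochner inequality}
\begin{equation}\label{eq:bochner}
  \norm{\cL f}^2\ge\gamma\inner{f}{\cL f}\qquad\text{for all }f
\end{equation}
holds, then applying it to eigenfunctions shows that every nonzero eigenvalue of
$\cL$ is at least $\gamma$. So the spectral gap is at least $\gamma/n$. If
$\gamma>0$, then by \cite[Theorem~12.4]{LP17} the mixing time satisfies
\begin{equation}\label{eq:mixing}
  t_{\mathrm{mix}}\le\Bigl\lceil\frac n\gamma\log\frac4{\mu_{\min}}\Bigr\rceil,
\end{equation}
where $\mu_{\min}$ is the least positive mass of $\mu$.

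\section{A local-to-global principle}\label{sec:global}

Fix $v$ and a feasible pinning $\tau$ outside $N[v]$, and let $\nu$ be the
conditional law of the spins on $N[v]$. We call $\nu$ a \emph{pinned star}. On
configurations that agree with $\tau$, the operators $P_u$ with $u\in N[v]$ act
as the heat-bath operators of $\nu$, and we keep the same names for them.

\begin{theorem}\label{thm:global}
Let $G$ have maximum degree $\Delta$ and satisfy \eqref{eq:graph}, and let
$\eta,\zeta\ge0$. Suppose that for every pinned star $\nu$, with center $v$, and
every $f\in L^2(\nu)$,
\begin{equation}\label{eq:star}
  \inner{\cL_vf}{S_vf}+\tfrac12\inner{f}{(S_v^2-S_v)f}
  \ge-\bigl(\tfrac12+\zeta\bigr)\norm{\cL_vf}^2-\tfrac\eta2\inner{f}{S_vf}.
\end{equation}
Then \eqref{eq:bochner} holds with $\gamma=\frac12(1-\eta\Delta)-\zeta$.
\end{theorem}

\begin{proof}
Averaging over $\tau$ shows that \eqref{eq:star} also holds in $L^2(\mu)$. Now
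$\inner{f}{(S_v^2-S_v)f}$ is the sum of $\inner{\cL_uf}{\cL_{u'}f}$ over ordered
pairs of distinct $u,u'\in N(v)$. By \eqref{eq:graph}, each such pair is
nonadjacent and occurs for at most two vertices $v$. Expanding $\norm{\cL f}^2$
and using first \eqref{eq:commute} and then \eqref{eq:star}, we get
\begin{align*}
  \norm{\cL f}^2
  &\ge\sum_v\Bigl(\norm{\cL_vf}^2+\inner{\cL_vf}{S_vf}
      +\tfrac12\inner{f}{(S_v^2-S_v)f}\Bigr)\\
  &\ge\bigl(\tfrac12-\zeta\bigr)\inner{f}{\cL f}-\tfrac\eta2\sum_v\inner{f}{S_vf}.
\end{align*}
Finally,
$\sum_v\inner{f}{S_vf}=\sum_u\deg(u)\norm{\cL_uf}^2\le\Delta\inner{f}{\cL f}$.
\end{proof}

\section{Fourier analysis of the star inequality}\label{sec:star}

Let $\nu$ be a pinned star in a triangle-free graph, with center $v$ and leaves
$1,\dots,d$. We work in $L^2(\nu)$. The leaves are independent given the center,
so $P_1,\dots,P_d$ commute. This gives the orthogonal Hoeffding decomposition
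\cite{Hoe48}
\[
  f=\sum_{\Lambda\subseteq[d]}f_\Lambda,\qquad
  f_\Lambda:=\prod_{i\in\Lambda}\cL_i\prod_{i\in[d]\setminus\Lambda}P_i\,f.
\]
Write $f_k:=\sum_{|\Lambda|=k}f_\Lambda$ for the part of degree $k$. Then
$S_vf_k=kf_k$ and $f_0=\E[f\mid X_v]$.

\begin{definition}
Let $h$ be a function of $X_v$ with mean zero. A \emph{lift} of $h$ is a function
$w\in L^2(\nu)$ with $w_0=h$ and $P_vw=0$. It is an \emph{$(\eta,\zeta)$-lift} if
in addition
\[
  \norm{w_1}^2\le\eta\norm h^2\qquad\text{and}\qquad\norm{w-h}^2\le\zeta\norm h^2.
\]
\end{definition}

\begin{theorem}\label{thm:star}
If every mean-zero function of $X_v$ has an $(\eta,\zeta)$-lift, then
\eqref{eq:star} holds for all $f\in L^2(\nu)$.
\end{theorem}

\begin{proof}
Put $g:=\cL_vf$ and $h:=g_0$. Then $h$ has mean zero and $\norm h\le\norm g$. Let
$w$ be an $(\eta,\zeta)$-lift of $h$. The function $g-w$ is annihilated by $P_v$,
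so it is orthogonal to $g-f=-P_vf$. Since $g_0=w_0$, this says
\[
  \sum_{k\ge1}\inner{g_k-w_k}{g_k-f_k}=0.
\]
The left side of \eqref{eq:star} is
$\sum_{k\ge1}\bigl(k\inner{g_k}{f_k}+\frac{k(k-1)}2\norm{f_k}^2\bigr)$. Adding
the vanishing sum turns it into $\sum_{k\ge1}T_k$, where
\[
  T_k:=\norm{g_k}^2+(k-1)\inner{g_k}{f_k}+\tfrac{k(k-1)}2\norm{f_k}^2
       +\inner{w_k}{f_k-g_k}.
\]
For $k=1$ we have
\[
  T_1=\inner{w_1}{f_1}+\norm{g_1}^2-\inner{w_1}{g_1}
  \ge\inner{w_1}{f_1}-\tfrac14\norm{w_1}^2.
\]
For $k\ge2$ we have
\begin{align*}
  T_k&=\tfrac12\norm{g_k+(k-1)f_k}^2
      +\Bigl(\tfrac12\norm{g_k}^2-\inner{w_k}{g_k}\Bigr)
      +\Bigl(\tfrac{k-1}2\norm{f_k}^2+\inner{w_k}{f_k}\Bigr)\\
     &\ge-\norm{w_k}^2,
\end{align*}
because each of the two brackets is at least $-\frac12\norm{w_k}^2$. Therefore
\[
  \sum_{k\ge1}T_k\ge\inner{w_1}{f_1}-\norm{w-h}^2
  \ge-\sqrt\eta\,\norm g\norm{f_1}-\zeta\norm g^2
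  \ge-\bigl(\tfrac12+\zeta\bigr)\norm g^2-\tfrac\eta2\norm{f_1}^2.
\]
Since $\norm{f_1}^2\le\inner{f}{S_vf}$, this is \eqref{eq:star}.
\end{proof}

\section{Rapid mixing via product lifts}\label{sec:lift}

The following lemma supplies the lifts.

\begin{lemma}\label{lem:lift}
Let $G$ be triangle-free with maximum degree $\Delta$. Assume
Condition~\ref{cond} and $\theta:=\alpha/\Delta\le1/4$. Then on every pinned
star, every mean-zero function of the center has an $(\eta,\zeta)$-lift with
\[
  \eta=\frac1\Delta\biggl(\frac{\sqrt{1-\eps}}{(1-\theta)^{3/2}}+27\alpha\theta\biggr)^2,
  \qquad
  \zeta=\frac{180\,\alpha^2\e^{16\alpha}}\Delta.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Girth at least $5$ implies \eqref{eq:graph}. In Lemma~\ref{lem:lift} we have
$\eta\Delta=1-\eps+O_\alpha(1/\Delta)$ and $\zeta=O_\alpha(1/\Delta)$. By
Theorems~\ref{thm:star} and~\ref{thm:global}, the Bochner inequality
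\eqref{eq:bochner} holds with $\gamma=\eps/2-O_\alpha(1/\Delta)$. This is at
least $\eps/4$ once $\Delta$ is large in terms of $\alpha$ and $\eps$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:lift}. Fix a pinned star $\nu$
with $d\le\Delta$ leaves, and a function $h:[q]\to\R$ with $\E_\pi h=0$. The
symbol $\E_a$ always denotes an average over $a\sim\pi$. By \eqref{eq:marginal},
all entries of $A\pi$ and $Ap_i$ lie in $[1-\theta,1]$. Writing $c$ for the spin
at the center and $x$ for the spins at the leaves, we have
\begin{equation}\label{eq:nu}
  \nu(c,x)=\pi(c)\prod_{i=1}^d\nu_i^c(x_i),\qquad
  \nu_i^c(b):=\frac{p_i(b)A(c,b)}{(Ap_i)(c)}\le\frac{p_i(b)}{1-\theta}.
\end{equation}
In particular, $P_i$ averages $x_i$ with respect to $\nu_i^c$, and
$\E_{b\sim\nu_i^c}B(a,b)\le2\theta$ for all $a,c$.

\subsection{Construction of the lift}

Define
\[
  \ell_a(b):=\frac{A(a,b)}{(A\pi)(b)},\qquad
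  m_i^{ac}:=\E_{b\sim\nu_i^c}\,\ell_a(b),\qquad
  r_i^{ac}(b):=\frac{\ell_a(b)}{m_i^{ac}}.
\]
We have $1-B(a,b)\le\ell_a(b)\le1+2\theta$. Since $\theta\le1/4$, it follows that
\begin{equation}\label{eq:r}
  |m_i^{ac}-1|\le2\theta,\qquad
  0\le r_i^{ac}(b)\le1+8\theta,\qquad
  |r_i^{ac}(b)-1|\le B(a,b)+8\theta.
\end{equation}
Our lift is
\begin{equation}\label{eq:w}
  w(c,x):=\E_a\Bigl[\bigl(h(c)-h(a)\bigr)\prod_{i=1}^dr_i^{ac}(x_i)\Bigr].
\end{equation}
Each $r_i^{ac}$ has mean one under $\nu_i^c$. So $P_i$ simply deletes the $i$th
factor in \eqref{eq:w}, and $w_0=h-\E_\pi h=h$.

Next, $\kappa_i^{ac}(b):=\nu_i^c(b)\,r_i^{ac}(b)$ is the probability distribution
on $[q]$ proportional to
\[
  \frac{p_i(b)\,A(a,b)\,A(c,b)}{(A\pi)(b)},
\]
so $\kappa_i^{ac}=\kappa_i^{ca}$. (For colorings, it is a law for the leaf $i$
that avoids both $a$ and $c$.) Hence for every $x$,
\[
  \sum_c\nu(c,x)\,w(c,x)
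  =\sum_{a,c}\pi(a)\pi(c)\bigl(h(c)-h(a)\bigr)\prod_i\kappa_i^{ac}(x_i)=0,
\]
as the summand changes sign when $a$ and $c$ are exchanged. Thus $P_vw=0$, and
$w$ is a lift of $h$.

\subsection{Bound for \texorpdfstring{$\norm{w-h}$}{w-h}}

Both remaining estimates use the functions
\[
  Y_i(c,x):=\E_a\bigl[\,|h(c)-h(a)|\,K(a,x_i)\bigr],
  \qquad K(a,b):=B(a,b)+8\theta.
\]
We have $\E_aK(a,b)\le9\theta$ for every $b$, so Cauchy--Schwarz gives
\[
  Y_i(c,x)^2\le9\theta\,\E_a\bigl[(h(c)-h(a))^2K(a,x_i)\bigr].
\]
Average this first over $x_i\sim\nu_i^c$, using
$\E_{b\sim\nu_i^c}K(a,b)\le10\theta$, and then over $c\sim\pi$, using
$\E_{c\sim\pi}\E_a(h(c)-h(a))^2=2\norm h^2$. We obtain
$\norm{Y_i}^2\le180\,\theta^2\norm h^2$, and so
\begin{equation}\label{eq:Y}
  \sum_i\norm{Y_i}^2\le\frac{180\,\alpha^2}\Delta\norm h^2.
\end{equation}
The operator $\cL_i$ replaces the $i$th factor in \eqref{eq:w} by
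$r_i^{ac}(x_i)-1$. By \eqref{eq:r}, the other factors have product at most
$(1+8\theta)^\Delta\le\e^{8\alpha}$, and therefore $|\cL_iw|\le\e^{8\alpha}Y_i$.
Hence, by \eqref{eq:Y},
\[
  \norm{w-h}^2\le\sum_{k\ge1}k\norm{w_k}^2=\inner{w}{S_vw}
  =\sum_i\norm{\cL_iw}^2\le\zeta\norm h^2.
\]

\subsection{Bound for \texorpdfstring{$\norm{w_1}$}{w1}}

Applying $\cL_i\prod_{j\ne i}P_j$ to \eqref{eq:w} gives
\[
  w_{\{i\}}(c,x)=\E_a\bigl[(h(c)-h(a))\,(r_i^{ac}(x_i)-1)\bigr].
\]
Substitute $r_i^{ac}-1=(\ell_a-m_i^{ac})+(1-m_i^{ac})(r_i^{ac}-1)$. By
\eqref{eq:r}, the second term contributes at most $2\theta Y_i$ in absolute
value. The first term contributes $\cL_i$ applied to the function
\[
  \E_a\bigl[(h(c)-h(a))\,\ell_a(x_i)\bigr]=h(c)+H_i(x),\qquad
  H_i(x):=\frac{\E_a[B(a,x_i)\,h(a)]}{(A\pi)(x_i)}.
\]
This identity uses $\E_a\ell_a(x_i)=1$ and $\E_ah(a)=0$. The first of these is
the reason for dividing by $A\pi$ in the definition of $\ell_a$. As $\cL_ih=0$,
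we conclude that
\begin{equation}\label{eq:wi}
  \norm{w_{\{i\}}}\le\norm{\cL_iH_i}+2\theta\norm{Y_i}
  \le\norm{H_i}+2\theta\norm{Y_i}.
\end{equation}
Now use \eqref{eq:nu} and $A\pi\ge1-\theta$, and then apply
\eqref{eq:contraction} to the vector $\diag(\pi)^{1/2}h$:
\begin{equation}\label{eq:H}
  \sum_i\norm{H_i}^2
  \le\frac1{(1-\theta)^3}\sum_b\sum_ip_i(b)\bigl(\E_a[B(a,b)\,h(a)]\bigr)^2
  \le\frac{1-\eps}{(1-\theta)^3\Delta}\norm h^2.
\end{equation}
Finally, $\norm{w_1}^2=\sum_i\norm{w_{\{i\}}}^2$. The triangle inequality in
$\R^d$, together with \eqref{eq:Y}, \eqref{eq:wi}, \eqref{eq:H} and
$2\sqrt{180}<27$, gives $\norm{w_1}\le\sqrt\eta\,\norm h$. This proves
Lemma~\ref{lem:lift}.\qed

\section{Application to colorings and the Potts model}\label{sec:potts}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:potts}]
Here $\lambda\equiv1$ and $B=\vartheta I$, where $\vartheta:=1-\beta$. We may
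assume $\Delta\ge2/\delta^2$. We check Condition~\ref{cond} with
$\alpha=3/\delta$ and $\eps=\delta/(1+\delta)$. It is trivial if $\vartheta=0$,
so let $\vartheta>0$ and fix a pinned star.

If the leaf $i$ has $k_a$ pinned neighbors of color $a$, then
$p_i(a)=\beta^{k_a}/\sum_b\beta^{k_b}$. Bernoulli's inequality gives
$\sum_b\beta^{k_b}\ge q-\vartheta\Delta\ge\delta\vartheta\Delta$, so
\[
  u_i(a):=(Bp_i)(a)=\vartheta p_i(a)\le\frac1{\delta\Delta}\le\frac\delta{1+\delta}.
\]
This is the bound on $Bp_i$ in \eqref{eq:marginal}.

The marginal $\pi(a)$ is proportional to $z(a):=\prod_i(1-u_i(a))$. Put
$t(a):=\sum_iu_i(a)$. Since $\e^{-u/(1-u)}\le1-u\le\e^{-u}$ for $0\le u<1$, we
have
\[
  \e^{-(1+\delta)t(a)}\le z(a)\le\e^{-t(a)}.
\]
Moreover $\sum_at(a)\le\vartheta\Delta\le q/(1+\delta)$, so Jensen's inequality
gives $\sum_az(a)\ge q/\e$. Thus $\pi(a)\le\e^{1-t(a)}/q$. Using
$t\e^{1-t}\le1$, we get
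\[
  (B\pi)(a)\le\frac{\e\vartheta}q\le\frac\alpha\Delta,\qquad
  \vartheta^2\pi(a)\sum_ip_i(a)=\vartheta\,t(a)\pi(a)
  \le\frac\vartheta q\le\frac{1-\eps}\Delta.
\]
The first bound completes \eqref{eq:marginal}. The second is
\eqref{eq:contraction}, because the matrix there is diagonal.

For $\beta>0$ the chain is irreducible, since $\mu$ has full support. For
$\beta=0$ we have $q\ge\Delta+2$, and any target coloring can be reached one
vertex at a time. Indeed, before giving a vertex its target color, we can
recolor each neighbor that currently has this color, and no such neighbor has
been processed yet.

Theorem~\ref{thm:general} now gives a spectral gap of at least
$\eps/(4n)\ge\delta/(8n)$. We have $\mu_{\min}\ge q^{-n}$ for $\beta=0$, and
$\mu_{\min}\ge q^{-n}\beta^{n\Delta/2}$ for $\beta>0$. By \eqref{eq:mixing}, the
mixing time is $O(\delta^{-1}n^2\log q)$ in the first case and
$O\bigl(\delta^{-1}n^2(\log q+\Delta\log(1/\beta))\bigr)$ in the second.
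\end{proof}

\end{document}
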